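\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
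\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Sp}{Sp}

\title[Psd-stable polynomials]{Newton polytopes, supports and preservers of psd-stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial in the entries of a symmetric matrix is psd-stable if none of its roots has a positive definite imaginary part. Codenotti, Gardoll and Theobald showed that inversion and certain initial forms preserve this property. They also gave a necessary condition on the support and conjectured an analogue of Br\"and\'en's jump system theorem.

We prove that the Newton polytope of a psd-stable polynomial is closed under replacing $z_{ij}$ by $\sqrt{z_{ii}z_{jj}}$. Its possible projections to the off-diagonal coordinates are characterized up to a dilation by $2$, which cannot be avoided. We disprove the conjecture, decide it for every matrix order and degree, and find the largest possible gap in a homogeneous support. We also determine all weights whose initial forms preserve psd-stability, and we prove a converse of the inversion theorem.
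\end{abstract}

\maketitle

\section{Introduction}

Stable polynomials extend real-rootedness to several variables, and their zeros strongly constrain their coefficients; see the survey \cite{wagner}. J\"orgens and Theobald \cite{jt} replaced the orthant in the definition of stability by a convex cone. For the cone of positive semidefinite matrices this leads to \emph{psd-stable} polynomials. Examples are the determinant, the Dirichlet--G{\aa}rding polynomials of Harvey and Lawson \cite{hl}, and the minor lifts of Blekherman, Kummer, Sanyal, Shu and Sun \cite{bksss}.

On the side of \emph{preservation}, the linear preservers of usual stability were classified by Borcea and Br\"and\'en \cite{bb}, and all initial forms of a stable polynomial are stable \cite{rvy}. Codenotti, Gardoll and Theobald proved that psd-stability survives the inversion $Z\mapsto -Z^{-1}$ and the passage to initial forms for positive definite weights \cite[Theorems 4.3 and 4.10]{cgt}. They also found a weight for which it does not survive.

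On the side of \emph{combinatorics}, the support of a stable polynomial is a jump system by a theorem of Br\"and\'en \cite{branden}, which extends the matroid theorem of Choe, Oxley, Sokal and Wagner \cite{cosw}. See \cite{rvy,chin} for tropical refinements. For general psd-stable polynomials, the closest earlier result that we know is the structure theorem \cite[Theorem 5.1]{cgt}: if $z_{ij}$ occurs, then so do $z_{ii}$ and $z_{jj}$. As a counterpart of Br\"and\'en's theorem, \cite[Conjecture 5.13]{cgt} predicts that every monomial is joined to a diagonal one by short steps inside the support.

The aim of this paper is to sharpen these three theorems of \cite{cgt} and to settle the conjecture.

\smallskip
\noindent{\bf Our contributions.}
1. \emph{Preservers.} On the natural finite-dimensional spaces of polynomials, every linear map that is bijective on the space and on its psd-stable elements is composed of inversions, translations, congruences and scalars (Theorem~\ref{th:symplectic}). We characterize the weights whose initial forms preserve psd-stability, and show that it suffices to test the determinant (Theorem~\ref{th:initial}).

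2. \emph{Newton polytopes.} The Newton polytope of a psd-stable polynomial is closed under each substitution $z_{ij}\mapsto\sqrt{z_{ii}z_{jj}}$, and its edge directions are restricted (Theorem~\ref{th:structure}). Its projection $Q$ to the off-diagonal coordinates contains $0$, and every primitive edge direction of $Q$ has coordinate sum $0$ or $\pm1$. Conversely, for every lattice polytope $Q$ in the orthant with these two properties, $2Q$ is such a projection. There is a $Q$ for which no odd multiple is (Theorem~\ref{th:layered}).

3. \emph{Supports.} The conjecture is false. For order $n\ge2$ and degree $d\ge 2$, it holds exactly when $n=d=2$, and for homogeneous polynomials exactly when $n=2$ (Theorem~\ref{th:conj}). Longer steps of bounded length do not repair it. For homogeneous polynomials with $n,d\ge3$, the step length needed to reach the diagonal is exactly $2\big(d-\lceil d/\binom n2\rceil\big)$ (Theorem~\ref{th:gap}).

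\smallskip
We do not characterize the full Newton polytopes. Already for polynomials in the diagonal variables, this would include deciding which matroids support a stable polynomial.

Section~\ref{se:prelim} fixes notation and provides the estimates we need. Section~\ref{se:pres} is about preservers. Section~\ref{se:comb} proves the structure theorem and then treats the off-diagonal projection, the conjecture and the gaps in three subsections.

\section{Preliminaries}\label{se:prelim}

Let $\HH$ be the open upper half-plane and $|\cdot|$ the $\ell_1$-norm. The Newton polytope $\New(f)$ is the convex hull of the support $\supp(f)$. By Hurwitz' Theorem, a nonzero polynomial has no zero in a domain if it is a locally uniform limit of polynomials with no zero there.

\subsection{Stable and hyperbolic polynomials}

For a closed, convex, full-dimensional cone $K\subseteq\R^N$, a polynomial $f$ is \emph{$K$-stable} if $f(\z)\ne0$ whenever $\Im\z\in\inter K$. For $K=\R_{\ge0}^N$ it is called \emph{stable}. A homogeneous stable polynomial has nonnegative coefficients up to a scalar factor \cite[Theorem 6.1]{cosw}. Its support is M-convex \cite{branden} and therefore contains all lattice points of its Newton polytope \cite{murota}.

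A real form $F$ is \emph{hyperbolic} with respect to $\e\in\R^N$ if $F(\e)\neq0$ and $t\mapsto F(\x+t\e)$ is real-rooted for all real $\x$. By G{\aa}rding \cite{garding}, $F$ is then $K$-stable for a cone $K$ with $\e\in\inter K$.

\begin{proposition}[Helton--Vinnikov \cite{hv}, see \cite{lpr}]\label{pr:hv}
If a ternary form $F$ of degree $k$ is hyperbolic with respect to $\e$ and $F(\e)=1$, then $F=\det L$ for a real symmetric $k\times k$ matrix $L$ of linear forms with $L(\e)=I$.
\end{proposition}

\subsection{Positive semidefinite stability}

Let $Z=(z_{ij})$ be a symmetric matrix of variables of order $n$. A polynomial $f\in\C[Z]$ is \emph{psd-stable} if it has no zero in the Siegel upper half-space $\HH_n=\{Z:\Im Z\succ0\}$. We write $f=f(\x,\y)$, where $\x=(z_{11},\dots,z_{nn})$ and $\y=(y_1,\dots,y_m)$ lists the $m=\binom n2$ off-diagonal variables. Put $f_{\Diag}(\x)=f(\x,0)$. Monomials in $\x$ alone, including $1$, are called \emph{diagonal}.

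We use the following basic facts; see \cite[Sections 2 and 4]{cgt}. The determinant is psd-stable. If $f$ is psd-stable, then so are its factors, its homogeneous part of top degree, and its nonzero derivatives with respect to diagonal variables. Moreover, $f(\cdot,\y)$ is stable for each real $\y$; in particular $f_{\Diag}\ne0$. A homogeneous psd-stable polynomial is, up to a scalar factor, real and hyperbolic with respect to $I$.

Exponents are integer vectors $\alpha=(\alpha_{ij})_{i\le j}$, with $Z^\alpha=\prod_{i\le j}z_{ij}^{\alpha_{ij}}$. The unit vectors are $\e_{ij}$, and we set $\alpha_{ji}=\alpha_{ij}$ and $\e_{ji}=\e_{ij}$. The norm $|\alpha|$ and the pairing $\langle W,\alpha\rangle=\sum_{i\le j}w_{ij}\alpha_{ij}$ agree with those of \cite{cgt}, where exponents are written as half-integral matrices. The row sums of these matrices are
\[
\rho(\alpha)_i=\alpha_{ii}+\tfrac12\sum_{j\ne i}\alpha_{ij},\qquad i\in[n].
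\]

\subsection{Growth estimates}

The following estimates are of a kind that is classical for hyperbolic polynomials; compare \cite[Section 12.4]{hormander}.

\begin{lemma}\label{le:growth}
Let $f$ be $K$-stable of degree $d$. Let $\Im\z\in\inter K$, and let $\vv$ be a real vector with $\Im\z\pm\vv\in K$. Then for $s\in\C$ and $k\ge1$,
\[
|f(\z+s\vv)|\le(1+|s|)^d|f(\z)|\quad\text{and}\quad|\partial_\vv^kf(\z)|\le d^k|f(\z)|.
\]
If $F$ is hyperbolic with respect to $\e$ and $\w\in\C^N$, there is a constant $c$ with
\begin{equation}\label{eq:shift}
|F(\x+\ii\tau\e+\tau\w)|\le c\,|F(\x+\ii\tau\e)|\qquad\text{for all }\x\in\R^N,\ \tau>0.
\end{equation}
\end{lemma}

\begin{proof}
For $|s|<1$ we have $\Im(\z+s\vv)\in\inter K$. Hence $f(\z+s\vv)=f(\z)\prod_{j=1}^d(1+a_js)$ with $|a_j|\le1$, which gives the first two bounds.

For \eqref{eq:shift}, choose $\eta>0$ such that $\e\pm\eta\Re\w$ and $\e\pm\eta\Im\w$ lie in G{\aa}rding's cone. Apply the first bound with $\vv=\tau\eta\Re\w$ and $s=1/\eta$. Then apply it at the resulting point with $\vv=\tau\eta\Im\w$ and $s=\ii/\eta$.
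\end{proof}

\begin{lemma}\label{le:dominate}
Let $g,h$ be finite sums of monomials with real exponents and complex coefficients. If $|g|\le c|h|$ on $\R_{>0}^N$ for a constant $c$, then $\New(g)\subseteq\New(h)$.
\end{lemma}

\begin{proof}
Otherwise, the functionals $\w$ having a larger maximum on $\New(g)$ than on $\New(h)$ form a nonempty open set. Pick one with a unique maximizer in $\supp(g)$. The inequality fails at $(\lambda^{w_1},\dots,\lambda^{w_N})$ for large $\lambda$.
\end{proof}

\section{Preservers for psd-stability}\label{se:pres}

We start with inversion. For $k\ge1$, let $\PP_k$ be the span of all products of $k$ minors of $Z$, where the empty minor $1$ is allowed. This space contains all polynomials of degree at most $k$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp(2n,\C)$ put
\[
gZ=(AZ+B)(CZ+D)^{-1},\qquad (T_gf)(Z)=\det(CZ+D)^kf(gZ).
\]
Up to sign, the minors of $Z$ are the maximal minors of $\left(\begin{smallmatrix}Z\\I\end{smallmatrix}\right)$. So $T_g$ maps $\PP_k$ to itself by the Cauchy--Binet formula. It is bijective because $T_gT_h=T_{hg}$.

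Siegel \cite{siegel} proved that the biholomorphic self-maps of $\HH_n$ are exactly the maps $Z\mapsto gZ$ with $g\in\Sp(2n,\R)$, and that $\det(CZ+D)\ne0$ on $\HH_n$ for these $g$. This group is generated by the real translations, the real congruences $Z\mapsto AZA^T$ and the inversion $Z\mapsto-Z^{-1}$.

\begin{theorem}[Converse of the inversion theorem]\label{th:symplectic}
A linear bijection $T$ of $\PP_k$ maps the set of psd-stable polynomials in $\PP_k$ onto itself if and only if $T=c\,T_g$ with $c\in\C\setminus\{0\}$ and $g\in\Sp(2n,\R)$.
\end{theorem}

The ``if'' part contains \cite[Theorem 4.3]{cgt} and is immediate from Siegel's result. For the other part we work on the ball $\D$ of complex symmetric matrices of operator norm less than $1$. Let $\Sigma$ be the set of $f\in\PP_k$ without zeros in $\D$.

\begin{lemma}\label{le:composition}
Let $T$ be a linear bijection of $\PP_k$ with $T(\Sigma)=\Sigma$. Then there are a polynomial $u$ and a holomorphic rational map $\Phi:\D\to\D$ such that $Th=u\cdot(h\circ\Phi)$ for all $h\in\PP_k$.
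\end{lemma}

\begin{proof}
The interior $\Omega$ of $\Sigma$ consists of the polynomials without zeros in $\overline\D$. Indeed, these form an open set, and if $f$ vanishes at $X\in\overline\D$, then $f$ is a limit of polynomials $f-f(X')\notin\Sigma$ with $X'\in\D$. Since $T$ is a homeomorphism, $T(\Omega)=\Omega$. Put $u=T1\in\Omega$ and $\Phi=(Tz_{ij}/u)_{ij}$.

Let $U$ be a symmetric unitary matrix and $f_U(Z)=n-\tr(U^*Z)$. On $\overline\D$ we have $2\Re f_U(Z)\ge\|Z-U\|_F^2$. As $f_U(U)=0$, the polynomial $T^{-1}f_U$ is not in $\Omega$, so it has a zero $X\in\overline\D$.

Suppose $h\in\PP_k$ and $\Re (Th)(U)>0$. For small $\varepsilon>0$, the real part of $f_U+\varepsilon Th$ is positive on $\overline\D$. Hence $T^{-1}f_U+\varepsilon h\in\Omega$, and so $h(X)\ne0$. Multiplying $h$ by scalars, we see that $h(X)=0$ implies $(Th)(U)=0$. Thus there is a constant $c$ with $(Th)(U)=c\,h(X)$ for all $h$. The choices $h=1$ and $h=z_{ij}$ give $c=u(U)$ and $X=\Phi(U)$.

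This proves $Th=u\cdot(h\circ\Phi)$ on the symmetric unitary matrices. They include $\exp(\ii A)$ for all real symmetric $A$ and are therefore Zariski dense. So the identity holds as an identity of rational functions.

Finally, suppose $Z\in\D$ and $\Phi(Z)\notin\D$. Since $\D$ is open and convex, some affine function $h\in\Sigma$ vanishes at $\Phi(Z)$. Then $(Th)(Z)=0$, contradicting $Th\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symplectic}]
The Cayley transform $Z\mapsto\ii(I+Z)(I-Z)^{-1}$ maps $\D$ biholomorphically onto $\HH_n$. It is induced by some $g_0\in\Sp(2n,\C)$, and $T_{g_0}$ maps the psd-stable elements of $\PP_k$ onto $\Sigma$.

Apply Lemma~\ref{le:composition} to $T'=T_{g_0}TT_{g_0}^{-1}$ and to its inverse. Evaluating the two compositions on $1$ and on the $z_{ij}$ shows that the two self-maps of $\D$ are inverse to each other. By Siegel's theorem there are $g\in\Sp(2n,\R)$ and a rational function $r$ with $Th=r\cdot T_gh$ for all $h$. So multiplication by $r$ is an endomorphism of the finite-dimensional space $\PP_k$. It has an eigenvector, which forces $r$ to be constant.
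\end{proof}

We turn to initial forms. For a real symmetric matrix $W$, let $\init_W(f)$ be the sum of the terms of $f$ whose exponents maximize $\langle W,\cdot\rangle$. Put $\delta_{ij}=w_{ii}+w_{jj}-2w_{ij}$.

\begin{theorem}\label{th:initial}
The following are equivalent.
\begin{enumerate}[label=\alph*)]
\item $\init_W(f)$ is psd-stable for every psd-stable $f$.
\item $\init_W(\det)$ is psd-stable.
\item All $\delta_{ij}$ are nonnegative, and $\delta_{ij}=\delta_{jk}=0$ implies $\delta_{ik}=0$.
\end{enumerate}
\end{theorem}

A positive definite $W$ has $\delta_{ij}>0$ for $i\ne j$, so this contains \cite[Theorem 4.10]{cgt}. The inequalities $\delta_{ij}\ge0$ define Yu's tropical psd cone \cite{yu} in the max convention.

\begin{proof}
Clearly a) implies b). The other implications rest on the identity
\begin{equation}\label{eq:weight}
\langle W,\alpha\rangle=\sum_iw_{ii}\rho(\alpha)_i-\frac12\sum_{i<j}\delta_{ij}\alpha_{ij}.
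\end{equation}

Assume b). Then $\init_W(\det)$ contains a diagonal monomial, which must be $z_{11}\cdots z_{nn}$. The map $\rho$ is constant on $\supp(\det)$, so comparison with the monomial of the transposition $(i\,j)$ gives $\delta_{ij}\ge0$. Hence $\init_W(\det)$ arises from $\det$ by setting $z_{ij}=0$ whenever $\delta_{ij}>0$.

Suppose $\delta_{ij}=\delta_{jk}=0<\delta_{ik}$. Let $Y$ have ones on the diagonal, the entry $1/\sqrt2$ at the off-diagonal positions inside $\{i,j,k\}$, and zeros elsewhere. Then $Y\succ0$, but $\init_W(\det)(\ii Y)=\ii^n(1-\frac12-\frac12)=0$. This contradiction proves c).

Assume c), and let $f$ be psd-stable. Let $g$ be the initial form of $f$ for the first sum in \eqref{eq:weight}. It is a limit of scalar multiples of $f(D_\lambda ZD_\lambda)$, where $D_\lambda=\Diag(\lambda^{w_{ii}/2})$ and $\lambda\to\infty$. So $g$ is psd-stable, and in particular it has a diagonal monomial. By \eqref{eq:weight}, $\init_W(f)$ arises from $g$ by setting $z_{ij}=0$ whenever $\delta_{ij}>0$. Since $\delta_{ij}=0$ is an equivalence relation, this replaces $Z$ by a block diagonal part of $Z$. That operation maps $\HH_n$ into itself, and a) follows.
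\end{proof}

\section{Combinatorics of psd-stable polynomials}\label{se:comb}

For $i<j$, the substitution $z_{ij}\mapsto\sqrt{z_{ii}z_{jj}}$ acts on exponents by the linear map
\[
\pi_{ij}(\alpha)=\alpha+\alpha_{ij}\big(\tfrac12\e_{ii}+\tfrac12\e_{jj}-\e_{ij}\big).
\]
The composition of all $\pi_{ij}$ sends $\alpha$ to $(\rho(\alpha),0)\in\R^n\times\R^m$.

\begin{theorem}[Structure theorem]\label{th:structure}
Let $f\in\C[Z]$ be psd-stable.
\begin{enumerate}[label=\alph*)]
\item Every $\pi_{ij}$ maps $\New(f)$ into itself. Consequently,
\[
\rho(\New(f))=\New(f_{\Diag}).
\]
\item Let $(a,b)\in\Z^n\times\Z^m$ be a primitive direction of an edge of $\New(f)$. Then either $|a|\le1$, or $a=\pm\e_i\pm\e_j$ with $i\ne j$ and $b\in2\Z^m$.
\end{enumerate}
\end{theorem}

If $\alpha_{ij}>0$, then $\rho(\alpha)_i$ and $\rho(\alpha)_j$ are positive. Thus a) contains \cite[Theorem 5.1]{cgt}. Part b) follows from the next lemma, which adapts the reduction to binomials in \cite{rvy} to polynomials with real parameters.

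\begin{lemma}\label{le:edges}
Let $g(\x,\y)$ be a nonzero polynomial, in any numbers of variables, such that $g(\cdot,\y)$ is stable or zero for all real $\y$. Then the edges of $\New(g)$ satisfy the conclusion of Theorem~\ref{th:structure}\,b).
\end{lemma}

\begin{proof}
Assume $a\neq0$, and let $h$ be the sum of the terms of $g$ on the edge. It is a limit of polynomials obtained from $g$ by positive rescaling of $g$ and of its variables. The terms of $h$ have distinct exponents in $\x$. So $h(\cdot,\y)$ is nonzero, and hence stable, for every real $\y$ with nonzero coordinates.

Now $h$ is a monomial times a univariate polynomial in $\x^a\y^b$, and the latter has a root $c\ne0$. Hence $\x^a\ne c\,\y^{-b}$ for all such $\y$ and all $\x$ with coordinates in $\HH$. There, $\x^a$ takes every nonzero value if $|a|\ge3$, and every value outside a single ray if $|a|=2$. So $|a|\le2$. If $|a|=2$, then $\y^b$ has constant sign, which means that $b$ is even. Primitivity then excludes $a=\pm2\e_i$.
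\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Only a) remains. Let $d=\deg f$ and $\alpha\in\supp(f)$ with $k=\alpha_{ij}>0$. For positive vectors $\uu,\y$, the matrix $Z=(\ii\uu,\y)$ has imaginary part $\Diag(\uu)$. Let $V$ have the entry $\sqrt{u_iu_j}$ at $(i,j)$ and $(j,i)$, and zeros elsewhere. Then $\Diag(\uu)\pm V\succeq0$, and Lemma~\ref{le:growth} gives
\[
\Big|(u_iu_j)^{k/2}\,\frac{\partial^kf}{\partial z_{ij}^k}(\ii\uu,\y)\Big|\le d^k\,|f(\ii\uu,\y)|.
\]
The exponent $\pi_{ij}(\alpha)$ occurs on the left. By Lemma~\ref{le:dominate} it lies in $\New(f)$, and the first claim follows by linearity. Composing all $\pi_{ij}$ maps $\New(f)$ into its face $\New(f_{\Diag})\times\{0\}$ and fixes this face pointwise.
\end{proof}

In the homogeneous case, a) is the only restriction that $f_{\Diag}$ imposes on monomials with integral row sums.

\begin{proposition}\label{pr:sharp}
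For every homogeneous stable $p\in\C[\x]$ there is a homogeneous psd-stable $f$ with $f_{\Diag}=p$ that contains every monomial $Z^\alpha$ with $\rho(\alpha)\in\New(p)\cap\Z^n$.
\end{proposition}

\begin{proof}
We refine a construction sketched in \cite[Section 3]{bksss}. We may assume that $p$ has nonnegative coefficients and degree $d\ge1$. Its polarization $\sum_Jc_J\prod_{\nu\in J}x_\nu$, with $J\subseteq[n]\times[d]$, is homogeneous, multiaffine and stable \cite{wagner}. For any such polynomial, the minor lift $\sum_Jc_J\det X_J$ is psd-stable \cite[Theorem 2.1]{bksss}.

Let $G\succ0$ be indexed by $[n]\times[d]$, with its $n$ diagonal blocks equal to $I_d$. Substitute $X_{(i,k),(j,l)}=G_{(i,k),(j,l)}z_{ij}$ in the minor lift and call the result $f_G$. By the Schur product theorem, $\Im Z\succeq\eta I$ implies $\Im X\succeq\eta I$. So $f_G$ is psd-stable, and $(f_G)_{\Diag}=p$.

Let $\rho(\alpha)\in\New(p)\cap\Z^n=\supp(p)$. The multigraph with $\alpha_{ij}$ edges between $i$ and $j$ has the even degrees $2\rho(\alpha)_i$. It therefore splits into cycles, where loops and double edges count as cycles. Use a new copy $(i,k)$ of $i$ for every passage through $i$. This yields a set $J$ with $c_J>0$ and a permutation of $J$ that contributes $\pm\mu(G)Z^\alpha$ to $\det X_J$, where $\mu$ is a monomial in the free entries of $G$.

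The monomial $\mu$ determines the nontrivial cycles of a permutation up to orientation, and hence its sign. So there is no cancellation, and the coefficient of $Z^\alpha$ in $f_G$ is a nonzero polynomial in $G$. A generic $G$ works for all $\alpha$ at once.
\end{proof}

\subsection{The off-diagonal Newton polytope}

Let $Q(f)\subseteq\R^m$ be the projection of $\New(f)$ to the off-diagonal coordinates.

\begin{definition}
A lattice polytope $Q\subseteq\R^m_{\ge0}$ is \emph{layered} if $0\in Q$ and the primitive direction of every edge has coordinate sum $0$, $1$ or $-1$.
\end{definition}

For layered $Q$, let $r=\max_{\beta\in Q}|\beta|$. For $0\le k\le r$, let $V_k$ be the vertex set of the slice $\{\beta\in Q:|\beta|=k\}$, and put $V=\bigcup_kV_k$. A point of $V_k$ is a vertex of $Q$ or the point where an edge of $Q$ crosses level $k$. Hence $V\subseteq\Z^m$. Also, $V$ contains all vertices of $Q$.

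\begin{theorem}\label{th:layered}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If $f$ is psd-stable, then $Q(f)$ is layered.
\item If $Q$ is layered, then $2Q=Q(f)$ for a homogeneous psd-stable $f$. More precisely, for every set $S$ with $2V\subseteq S\subseteq2Q\cap\Z^m$ there is a psd-stable polynomial with support
\[
\{(a,b)\in\Z_{\ge0}^n\times S:\ |a|+|b|=2r\}.
\]
\item For $n\ge3$, the polytope $Q=\conv\{0,\e_1,\e_2,\e_3,\e_1+\e_3\}$ is layered, but no odd multiple of it equals $Q(f)$ for a psd-stable $f$.
\end{enumerate}
\end{theorem}

In particular, a lattice polytope has a dilate of the form $Q(f)$ if and only if it is layered. We first reduce to hyperbolic forms.

\begin{lemma}\label{le:reduce}
For every psd-stable $f$ there is a form $p(t,\y)$, hyperbolic with respect to $(1,0)$, such that $\New(p(1,\y))=Q(f)$.
\end{lemma}

\begin{proof}
Let $d=\deg f$ and $g(t,\y)=f(t\vv,\y)$ for a generic $\vv\in\R^n_{>0}$. The same exponents of $\y$ occur in $g$ and in $f$. The monomial $t^d$ occurs in $g$, because the top degree part of $f$ is psd-stable. After multiplying $g$ by a generic complex number, the polynomial $g_0$ formed by the real parts of its coefficients has the same support as $g$.

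For real $\y$, the polynomial $g(\cdot,\y)$ is stable, so $g_0(\cdot,\y)$ is real-rooted by the Hermite--Biehler Theorem. Hence the homogenization $F(t,\y,y_0)$ of $g_0$ is hyperbolic with respect to $(1,0,0)$; the case $y_0=0$ follows by continuity. Put $p(t,\y)=F(t,\y,0)$. Clearly $\New(p(1,\y))\subseteq Q(f)$.

For generic $t_0\in\C$ we have $\New(g_0(t_0,\y))=Q(f)$. Inequality \eqref{eq:shift} with $\tau=1$ and $\w=(t_0-\ii,0,1)$ gives $|g_0(t_0,\y)|\le c\,|p(\ii,\y)|$ for real $\y$. Since $p(\ii,\y)$ and $p(1,\y)$ have the same support, Lemma~\ref{le:dominate} gives the other inclusion.
\end{proof}

For the converse we use rapidly decreasing coefficients, as in Hutchinson's criterion for real-rootedness \cite{hutchinson}.

\begin{lemma}\label{le:construct}
Let $Q$ be layered with $r\ge1$, let $2V\subseteq S\subseteq 2Q\cap\Z^m$, and let $0<\varepsilon<1/\#S$. Then
\[
p(t,\y)=\sum_{j=0}^r(-1)^j\varepsilon^{j^2}t^{2r-2j}\sum_{v\in V_j}\y^{2v}
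+\varepsilon^{2r^2+1}\sum_{\gamma\in S\setminus2V}t^{2r-|\gamma|}\y^\gamma
\]
is hyperbolic with respect to $(1,0)$. If $Q=\conv\{0,r\e_1,\dots,r\e_m\}$, then the roots of $p(\cdot,\y)$ are simple and nonzero for all real $\y\neq0$.
\end{lemma}

\begin{proof}
Fix a real $\y$ with nonzero coordinates and put $M_k=\max_{v\in V_k}|\y^v|$. Then $\log M_k$ is the maximum of a fixed linear functional on the $k$-th slice of $Q$, so it is concave in $k$. Put $\sigma_k=M_{k-1}/M_k$ for $k\ge1$ and $\sigma_0=\sigma_1$. By concavity, $\sigma_0\le\dots\le\sigma_r$, and $j\mapsto\sigma_k^jM_j$ is maximal at $j=k$. Since $Q=\conv V$, it follows that
\begin{equation}\label{eq:dominant}
|(\sigma_k\y)^\gamma|\le R_k:=\sigma_k^{2k}M_k^2\qquad\text{for all }\gamma\in S.
\end{equation}

Consider $p(1,s\y)$ at $s=\pm\varepsilon^{-k}\sigma_k$. The terms with $v\in V_k$ have the sign $(-1)^k$, and their sum has modulus at least $\varepsilon^{-k^2}R_k$. By \eqref{eq:dominant}, a term with $v\in V_j$ and $j\ne k$ has modulus at most
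\[
\varepsilon^{j^2-2jk}R_k=\varepsilon^{(j-k)^2-k^2}R_k\le\varepsilon^{1-k^2}R_k.
\]
The bound $\varepsilon^{1-k^2}R_k$ also holds for the terms with $\gamma\in S\setminus2V$, because $k|\gamma|\le2r^2$. As $\varepsilon\cdot\#S<1$, the value $p(1,s\y)$ has the sign $(-1)^k$.

The numbers $\varepsilon^{-k}\sigma_k$ increase strictly for $0\le k\le r$. So $s\mapsto p(1,s\y)$ has $r$ distinct positive and $r$ distinct negative roots. Their reciprocals are the $2r$ roots of the monic polynomial $p(\cdot,\y)$. By continuity, $p(\cdot,\y)$ is real-rooted for all real $\y$.

For the simplex and any real $\y\ne0$ we have $M_k=\|\y\|_\infty^k>0$. Then \eqref{eq:dominant} holds with $\sigma_k=1/\|\y\|_\infty$, so the sign argument applies to this $\y$ directly.
\end{proof}

If a form $p(t,\y)$ is hyperbolic with respect to $(1,0)$, then the interior of its G{\aa}rding cone contains $\{t>\kappa\|\y\|_\infty\}$ for some $\kappa>0$. The trace of a positive definite matrix exceeds the modulus of each off-diagonal entry. Therefore
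\begin{equation}\label{eq:lift}
p(\kappa\tr Z,\y)\quad\text{is psd-stable.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:layered}]
a) We have $0\in Q(f)$ since $f_{\Diag}\ne0$. Take $p$ from Lemma~\ref{le:reduce}. An edge of $Q(f)$ with primitive direction $b$ lifts to an edge of $\New(p)$ with primitive direction $(-\sum_lb_l,\,b)$. Lemma~\ref{le:edges}, with the single variable $t$ in place of $\x$, gives $|\sum_lb_l|\le1$.

b) For $r=0$ take $f=1$. Otherwise apply \eqref{eq:lift} to the form in Lemma~\ref{le:construct}.

c) The polytope $Q$ is a pyramid with apex $\e_2$ over a unit square, and its eight edges have the required directions. Suppose $Q(f)=kQ$ with $k$ odd. Take $p$ from Lemma~\ref{le:reduce} and divide it by a power of $t$, so that its degree is $2k$. The shape of $kQ$ shows that
\[
p(0,y_1,y_2,y_3)=c_0(y_1y_3)^k,\qquad p(t,y_1,y_2,0)=t^kq(t,y_1,y_2),
\]
where $c_0\ne0$ and $q$ is a real form of degree $k$ containing $y_2^k$. As $k$ is odd, $q(0,1,s)=0$ for some real $s$. Now \eqref{eq:shift} with $\w=(-\ii,0,0,1)$ yields
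\[
|c_0|\tau^k=|p(0,1,s,\tau)|\le c\,|p(\ii\tau,1,s,0)|=O(\tau^{k+1})\qquad(\tau\to0),
\]
a contradiction.
\end{proof}

\subsection{The conjecture on the support}

Following \cite{cgt}, a \emph{step} adds to an exponent a vector $\pm\e_{ij}$ (\emph{linear step}), $\pm\e_{ij}\pm\e_{kl}$ (\emph{double step}), or $\e_{ij}+\e_{kl}-\e_{ik}-\e_{jl}$ (\emph{transposition step}). A transposition step has even length at most $4$ and preserves $\rho$.

\begin{conjecture}[{\cite[Conjecture 5.13]{cgt}}]\label{conj}
If $f$ is psd-stable and $\beta\in\supp(f)$, then some sequence of steps inside $\supp(f)$ leads from $\beta$ to a diagonal exponent $\alpha$, and each of these steps decreases the distance to $\alpha$.
\end{conjecture}

In the \emph{weak form} of the conjecture, we only require that no step increases the distance. For $n=1$ there is nothing to prove. In degree one, a double step leads from $z_{ij}$ to $z_{ii}$.

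\begin{theorem}\label{th:conj}
Let $n\ge2$ and $d\ge2$.
\begin{enumerate}[label=\alph*)]
\item Conjecture~\ref{conj} holds for all psd-stable polynomials of order $n$ and degree $d$ if and only if $n=d=2$. It holds for all homogeneous ones if and only if $n=2$.
\item The weak form holds for all psd-stable polynomials of order $n$ and degree $d$ if and only if $d=2$. It holds for all homogeneous ones if and only if $n=2$ or $d=2$.
\end{enumerate}
\end{theorem}

The negative statements come from three examples.

\begin{example}\label{ex:cubic}
For $n=3$, consider the product of the pairwise sums of eigenvalues (compare \cite{hl}),
\[
\det(\tr(Z)I-Z)=\prod_{i<j}(z_{ii}+z_{jj})-\sum_{i<j}(z_{ii}+z_{jj})z_{ij}^2-2z_{12}z_{13}z_{23}.
\]
It is psd-stable, because $Y\succ0$ implies $\tr(Y)I-Y\succ0$. The monomial $z_{12}z_{13}z_{23}$ has distance at least $4$ from all others. The only other monomial with the same row sums is $z_{11}z_{22}z_{33}$, at distance $6$. So no step leads from $z_{12}z_{13}z_{23}$ to another point of the support.
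\end{example}

\begin{example}\label{ex:two}
For $n=2$, put $t=z_{11}+z_{22}$ and $y=z_{12}$. On $\HH_2$ we have $\Im t>2|\Im y|$, so
\[
(t-y+1)\det\begin{pmatrix}t-y-1&y\\y&t\end{pmatrix}=t^3-2yt^2+y^3-y^2-t
\]
is psd-stable. Apart from $y^3$, all other monomials have distance $3$ or $5$ from $y^2$. The only available step thus leads from $y^2$ to $y^3$, and it increases the distance to every diagonal monomial.
\end{example}

\begin{example}\label{ex:quadric}
For $n=3$, the polynomial $(\tr Z)^2-(z_{12}+z_{13})^2$ is a product of two linear forms $\tr(AZ)$ with $A\succ0$, so it is psd-stable. The monomial $z_{12}z_{13}$ has non-integral row sums and distance $4$ from all diagonal monomials of the support. A step can therefore only lead to $z_{12}^2$ or $z_{13}^2$, and then this distance is still $4$.
\end{example}

\begin{remark}
Example~\ref{ex:quadric} is homogeneous, and none of its monomials mixes diagonal with off-diagonal variables. Hence \cite[Theorem 5.8]{cgt}, which excludes products of distinct off-diagonal variables from such quadratic forms, does not hold as stated. We do not use that theorem.
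\end{remark}

The positive statement for $n=2$ depends on one more lemma.

\begin{lemma}\label{le:order2}
Let $f(x_1,x_2,y)$ be a psd-stable form of order $2$ and degree $k\ge1$ that contains $y^k$. Then $f$ contains $x_1y^{k-1}$, $x_2y^{k-1}$ or $x_1x_2y^{k-2}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:hv} we may write $f=\det(x_1A_1+x_2A_2+yB)$ with real symmetric $k\times k$ matrices and $A_1+A_2=I$. The matrix $x_1A_1+x_2A_2$ is invertible for all $x_1,x_2>0$, so $A_1,A_2\succeq0$. Since $y^k$ occurs, $B$ is invertible.

Put $N_i=B^{-1}A_i$. Up to the factor $\det B$, the three coefficients in question are $\tr N_1$, $\tr N_2$ and $\tr N_1\tr N_2-\tr(N_1N_2)$. If all of them vanish, then
\[
\|A_1^{1/2}B^{-1}A_2^{1/2}\|_F^2=\tr(N_1N_2)=0.
\]
Hence $N_1N_2=0$, and so
\[
y^kf=\det B\cdot\det(yI+x_1N_1)\det(yI+x_2N_2).
\]
Thus $f$ has a factor $y+\lambda x_i$ with $\lambda\in\C$. By Theorem~\ref{th:structure}\,a), this factor is not psd-stable, a contradiction.
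\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conj}]
A counterexample remains one when we enlarge $n$ or multiply by a power of $z_{11}$. So Examples~\ref{ex:cubic}--\ref{ex:quadric} prove all the ``only if'' statements.

Let $n=2$ and let $f$ be homogeneous. Given a monomial $x_1^ix_2^jy^k$ of $f$ with $k\ge1$, apply Lemma~\ref{le:order2} to $\partial_{x_1}^i\partial_{x_2}^jf$. We obtain a double or transposition step in $\supp(f)$ that lowers $k$ and lowers neither $i$ nor $j$. Repeating this, we reach a diagonal monomial along a path that is monotone in every coordinate. Each step of such a path decreases the distance to its endpoint.

Now let $d=2$, and let $\beta\in\supp(f)$ be non-diagonal. If $|\beta|=1$, then $\rho(\beta)\in\New(f_{\Diag})$ shows that $f$ has a diagonal monomial of degree at most $1$. It is one step away. If $|\beta|=2$, replace $f$ by its top degree part. For $n=2$ the previous paragraph applies, which completes a).

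For the weak form and arbitrary $n$, three cases remain.
\begin{itemize}
\item If $Z^\beta=z_{ij}z_{kk}$, then $\rho(\beta)_k>0$. So $f_{\Diag}$ has a monomial divisible by $z_{kk}$, and a double step reaches it.
\item If $Z^\beta=z_{ij}^2$, then $\rho(\beta)$ is a lattice point of $\New(f_{\Diag})$. So $z_{ii}z_{jj}$ occurs, and a transposition step reaches it.
\item If $Z^\beta=z_{ij}z_{kl}$ with distinct off-diagonal variables, then $\pi_{kl}(\beta)\in\New(f)$. So $f$ has a monomial that contains $z_{ij}$ and no other off-diagonal variable. A double step reaches it, and we continue with one of the first two cases. The first step cannot increase the distance to the endpoint, since that distance already has its maximal value $4$.\qedhere
\end{itemize}
\end{proof}

\subsection{Gaps in the support}

One might try to rescue the conjecture by admitting longer steps. Their length has to grow linearly with the degree, even if we drop all monotonicity.

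\begin{theorem}\label{th:gap}
Let $n,d\ge3$, $m=\binom n2$ and $L=2(d-\lceil d/m\rceil)$. In the support of a psd-stable form of order $n$ and degree $d$, every point is joined to a diagonal one by a path whose consecutive points have distance at most $L$. For some such form, the support contains a non-diagonal point at distance at least $L$ from all its other points.
\end{theorem}

\begin{proof}
Two monomials of degree $d$ whose greatest common divisor has degree $s$ are at distance $2(d-s)$. Note also that $L\ge4$.

Let $\x^a\y^b$ occur in $f$, with $b\ne0$. The psd-stable form $g=\partial_\x^af$ has degree $|b|$ and contains $\y^b$. Say that $b_1$ is the largest entry of $b$. Apply Theorem~\ref{th:structure}\,a) to $g$ for all off-diagonal variables except $y_1$. This gives a point of $\New(g)$ with off-diagonal part $b_1\e_1$. Hence $g$ has a monomial divisible by $y_1^{b_1}$ whose only off-diagonal variable is $y_1$. Its product with $\x^a$ occurs in $f$. This product shares with $\x^a\y^b$ a factor of degree $|a|+b_1\ge d/m$, so their distance is at most $L$.

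We may thus assume $b=b_1\e_1$. The polynomial $g(t,\dots,t,\e_1)$ is real-rooted of degree $b_1\ge1$ and does not vanish at $0$. Its coefficients of $t$ and $t^2$ cannot both vanish, since the squared reciprocals of its roots have a positive sum. So a move of length at most $4$ inside $\supp(f)$ lowers $b_1$ and introduces no other off-diagonal variable. By induction we reach a diagonal monomial.

For the second claim, let $r=\lfloor d/2\rfloor$. Take $p$ from Lemma~\ref{le:construct} for the simplex, with $S=2V$. Each monomial of $p$ contains at most one of the $y_l$. For all real $\y\ne0$, the polynomial $t^{d-2r}p(t,\y)$ has $d$ distinct real roots.

Choose $b\in\Z_{\ge0}^m$ with $|b|=d$ and all $b_l\le\lceil d/m\rceil$. By compactness of the unit sphere, the form $t^{d-2r}p+\eta\,\y^b$ is still hyperbolic for small $\eta>0$; this is Nuij's openness argument \cite{nuij}. By \eqref{eq:lift} it yields a psd-stable form that contains $\y^b$. Every other monomial of this form shares with $\y^b$ a factor of degree at most $\lceil d/m\rceil$.
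\end{proof}

Nor is it enough to admit all lattice points of the Newton polytope.

\begin{example}
Let $n=5$ and $G=I+\frac13A\succ0$, where $A$ is the adjacency matrix of the $5$-cycle. By the Schur product theorem, $f=\det\big((G_{ij}z_{ij})_{ij}\big)$ is psd-stable. It contains $z_{12}z_{23}z_{34}z_{45}z_{15}$. Every lattice point of $\New(f)$ describes a $2$-regular multigraph made of loops and edges of the cycle. Except for the cycle itself, it consists of loops and at most two double edges. Its distance from the cycle is therefore at least $6$.
\end{example}

A version of the conjecture does hold once the polytope is doubled. Let $f$ be psd-stable and $\beta\in\supp(f)$. The transposition steps $z_{ij}^2\mapsto z_{ii}z_{jj}$ lead from $2\beta$ to the diagonal exponent $(2\rho(\beta),0)$, and each of them decreases the distance to it. By Theorem~\ref{th:structure}\,a) and convexity, they never leave $2\New(f)=\New(f^2)$.

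\end{document}
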